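\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Uniqueness of smooth models and moduli of subvarieties of small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a smooth variety of dimension $n$ and codimension $c$ in projective space, other than a quadric, has at most one smooth nondegenerate model over a discrete valuation ring when $K+(n+1-c)H$ is pseudo-effective. It follows that the moduli stack of all smooth nondegenerate subvarieties with $n\geq 3c-2$, quadrics excepted, is separated over $\mathbb{Z}$.
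\end{abstract}

\begin{center}
{\bf MSC classification:} 14D23, 14M07, 14N05, 14J50
\end{center}

\section{Introduction}

We first recall what is known about the uniqueness of smooth models of a projective variety, and what Hartshorne's conjecture predicts in small codimension. We then state our results, which do not assume that conjecture and hold in any characteristic.

\subsection{Smooth models of embedded varieties}

Let $R$ be a discrete valuation ring with fraction field $K$, and let $Z\subset\PP^N_K$ be a smooth geometrically connected subvariety. A \emph{smooth model} of $Z$ is a closed subscheme $\cX\subset\PP^N_R$ that is smooth over $R$ and whose special fibre is nondegenerate (that is, lies in no hyperplane), together with a projective equivalence between $\cX_K$ and $Z$. We say that $Z$ has \emph{at most one} smooth model if the projective equivalence between the generic fibres of two smooth models always lies in $PGL_{N+1}(R)$. This is the valuative criterion for the separatedness of the corresponding moduli stack. The basic result is due to Matsusaka and Mumford (\cite{MM}, Theorem~2):

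\begin{thm}\label{MM}
If $Z$ has a smooth model whose geometric special fibre is not birationally ruled, it has no other.
\end{thm}

Some hypothesis is needed, for the following reason.

\begin{rem}\label{aut}
Let $X\subset\PP^N_k$ be smooth, connected and nondegenerate over an algebraically closed field, with infinite stabilizer in $PGL_{N+1}$. The stabilizer is affine, hence not proper, so it has a $k((t))$-point that is not a $k[[t]]$-point. This gives two smooth models of $X_{k((t))}$.
\end{rem}

Much less is known for varieties covered by rational curves. In characteristic zero, K-stable Fano varieties have separated moduli \cite{BX}. However, K-stability is known only for special classes, and it is conjectural even for smooth Fano complete intersections (see \cite{CDG,LX} for recent progress). Direct arguments, based on equations, were given by Pukhlikov for hypersurfaces \cite{Puk} and by Benoist for complete intersections \cite{Ben}:

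\begin{thm}[\cite{Ben}]\label{Benoist}
The moduli stacks of smooth complete intersections in $\PP^N$, other than quadric hypersurfaces, are separated over $\mathbb{Z}$.
\end{thm}

Write $n$ for the dimension and $c=N-n$ for the codimension. Hartshorne \cite{Har} conjectured that a smooth complex subvariety with $n>2c$ is a complete intersection. This is known for varieties of small degree \cite{BEL} and for varieties defined by quadrics \cite{IR}, but it is open for every $c\geq 2$. Together with Theorem \ref{Benoist}, it predicts a positive answer, over $\mathbb{C}$, to the following question.

\begin{question}\label{q}
Suppose that $n>2c$. Is the moduli stack of all smooth nondegenerate subvarieties of dimension $n$ in $\PP^{n+c}$, other than quadrics, separated?
\end{question}

The first examples show that the inequality has to be strict. The Segre threefold $\PP^1\times\PP^2\subset\PP^5$ and the Grassmannian $G(2,5)\subset\PP^9$ have $n=2c$, and Remark \ref{aut} applies to both.

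To study Question \ref{q}, one needs a criterion that applies to ruled varieties and requires no knowledge of their equations. We give one, in terms of the canonical bundle alone.

\subsection{Statement of the theorems}

Throughout, $n\geq 1$ and $c\geq 1$ are integers, $N=n+c$, and $H$ is the hyperplane class. A quadric always means a quadric hypersurface. Our first result is:

\begin{thm}\label{main}
Let $Z\subset\PP^N_K$ be smooth and geometrically connected of dimension $n$. If
$$K_Z+(n+1-c)H$$
is pseudo-effective and $Z$ is not a quadric, then $Z$ has at most one smooth model.
\end{thm}

The coefficient cannot be raised to $n+2-c$: the divisor $K+(n+2-c)H$ is nef on both $\PP^1\times\PP^2$ and $G(2,5)$.

For a complete intersection of degrees $d_i\geq 2$, the divisor in Theorem \ref{main} is $\sum_i(d_i-2)H$, so we recover Theorem \ref{Benoist}. The theorem also applies to many varieties covered by neither of the earlier results. For instance, when $c=2$ and $n\geq 2$, the divisor is $K_Z+(n-1)H$. In characteristic zero, this is nef unless $Z$ is a Veronese surface or a scroll over a curve (\cite{BS}, \S 7.2). Thus the Bordiga and Palatini scrolls in $\PP^5$, which are ruled and are not complete intersections, have at most one smooth model.

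\vspace{1em}

In small codimension, the hypothesis of Theorem \ref{main} always holds. Let $\cH_{n,c}$ be the open subscheme of the Hilbert scheme of $\PP^N_{\mathbb{Z}}$ parametrizing smooth, geometrically connected, nondegenerate subvarieties of dimension $n$ other than quadrics. Set $\cM_{n,c}=[PGL_{N+1}\backslash\cH_{n,c}]$.

\begin{thm}\label{small}
If $n\geq 3c-2$, the stack $\cM_{n,c}$ is separated over $\mathbb{Z}$.
\end{thm}

By the theorem of Keel and Mori \cite{KM}, we deduce:

\begin{cor}\label{coarse}
If $n\geq 3c-2$, the stack $\cM_{n,c}$ has finite diagonal, and has a coarse moduli space that is a separated algebraic space.
\end{cor}

This answers Question \ref{q} completely for $c\leq 3$, in every characteristic, and the bound on $n$ is optimal for $c=2$ and $c=3$. In characteristic zero we also settle $c=4$ (Remark \ref{four}). For larger $c$, we do not reach the whole of Hartshorne's range: the cases $2c<n<3c-2$ remain open.

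Section \ref{criterion} contains the proof of Theorem \ref{main}, and Section \ref{codim} that of Theorem \ref{small}.

\section{The adjoint criterion}\label{criterion}

We denote by $t$ a uniformizer of $R$ and by $k$ the residue field. Whether an element of $PGL_{N+1}(K)$ lies in $PGL_{N+1}(R)$ can be tested after a local extension of discrete valuation rings, so we may assume that $k$ is algebraically closed.

\subsection{Introduction}

\subsubsection{Statement of the theorem}

Let $\cX,\cX'\subset\PP^N_R$ be smooth over $R$, with geometrically connected fibres of dimension $n$ and nondegenerate special fibres $X$ and $X'$. Let $g\in PGL_{N+1}(K)$ satisfy $g(\cX'_K)=\cX_K$. We use $g$ to identify the two generic fibres with a single variety $Z$, and we set
$$D=K_Z+(n+1-c)H.$$
Theorem \ref{main} can be restated as follows.

\begin{thm}\label{precise}
If $D$ is pseudo-effective and $g\notin PGL_{N+1}(R)$, then $Z$ is a quadric.
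\end{thm}

Pseudo-effectivity will be used only through this consequence: for every $j\geq 1$, some positive multiple of $jD+H$ has a nonzero section on $Z$.

\subsubsection{Earlier arguments}

Comparing two models at the generic points of their special fibres goes back to \cite{MM}. From \cite{Ben}, \S 2.3, we take the diagonal normal form of $g$ and the idea that the two extreme eigenspaces of $g$ should lie in the special fibres. Our final dimension count is also modelled on the one made for pencils of quadrics in \cite{Ben}, \S 2.4.3. Both of those steps rely there on the equations of a complete intersection and on the ampleness of its twisted normal bundle. Neither is available here. We obtain the linear subspaces from the equality case of an inequality on normal bundles, and we replace ampleness by a computation of Chern classes.

\subsubsection{Plan of the proof}

In \S\ref{width}, we attach to the two models a homomorphism $w:\Pic(Z)\to\mathbb{Z}$ that is nonnegative on effective classes. In \S\ref{ineq}, we show that $w(H)>0$ and $w(D)\leq 0$. This already proves the theorem when $D$ is big. The case $w(D)=0$ is treated in \S\ref{equality}. There we find linear subspaces $P\subset X$ and $P'\subset X'$, and a subvariety of $P\times P'$ that is a projective bundle over both factors. Computing its normal bundle in two ways forces $c=1$.

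\subsection{Generalities on pairs of models}\label{width}

The schemes $\cX$ and $\cX'$ are regular, and their special fibres are integral. Let $v$ and $v'$ be the discrete valuations of the function field of $Z$ defined by $X$ and $X'$. We have $v(t)=v'(t)=1$. By properness, each of them has a centre on each of the two models.

Let $L$ be a line bundle on $Z$. Extend it to line bundles $\cL$ on $\cX$ and $\cL'$ on $\cX'$. For $\nu\in\{v,v'\}$ and a nonzero rational section $s$ of $L$, let $\nu_{\cL}(s)=\nu(s/\sigma)$, where $\sigma$ generates $\cL$ at the centre of $\nu$ on $\cX$. Define $\nu_{\cL'}(s)$ in the same way on $\cX'$. The integer
$$\delta_\nu=\nu_{\cL}(s)-\nu_{\cL'}(s)$$
does not depend on $s$. We call $w(L)=\delta_{v'}-\delta_v$ the \emph{width} of $L$.

\begin{lem}\label{positive}
\begin{enumerate}[(i)]
\item The width is a well-defined homomorphism $\Pic(Z)\to\mathbb{Z}$.
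\item If $L$ has a nonzero section, then $w(L)\geq 0$.
\item If $D$ is pseudo-effective, then $w(D)\geq 0$.
\end{enumerate}
\end{lem}

\begin{proof}
\begin{enumerate}[(i)]
\item The special fibre $X$ is integral and is defined by $t$, so any other extension of $L$ to $\cX$ is of the form $t^i\cL$. Replacing $\cL$ by $t^i\cL$ changes $\delta_v$ and $\delta_{v'}$ by the same amount. The same holds for $\cL'$. Additivity is clear.

\item Let $s$ be a nonzero section of $L$. Multiplying $\cL$ and $\cL'$ by powers of $t$, we may assume that $v_{\cL}(s)=0$ and $v'_{\cL'}(s)=0$. By normality, $s$ then extends to regular sections of both $\cL$ and $\cL'$. Hence $w(L)=v'_{\cL}(s)+v_{\cL'}(s)\geq 0$.

\item By (i) and (ii), we have $jw(D)+w(H)\geq 0$ for all $j\geq 1$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The width of the adjoint bundle}\label{ineq}

From now on, we assume that $g\notin PGL_{N+1}(R)$.

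\subsubsection{Normal form}

By the theory of elementary divisors, after changing coordinates over $R$ on both sides we have
$$g=\diag(t^{\alpha_0},\dots,t^{\alpha_N}),\qquad 0=\alpha_0\leq\dots\leq\alpha_N=\ell,\qquad \ell\geq 1.$$
We write $x$ for the coordinates with $\alpha_i=0$, $y$ for those with $0<\alpha_i<\ell$, and $z$ for those with $\alpha_i=\ell$. This gives a decomposition $V=R^{N+1}=V_x\oplus V_y\oplus V_z$, in which $V_y$ may be zero. We keep the same letters after extension of scalars. With $g^\dagger=t^\ell g^{-1}$, we have, in multi-index notation,
$$g(x,y,z)=(x,t^{\alpha}y,t^\ell z),\qquad g^\dagger(x,y,z)=(t^\ell x,t^{\ell-\alpha}y,z).$$
The situation is symmetric under the exchanges $\cX\leftrightarrow\cX'$, $g\leftrightarrow g^\dagger$ and $x\leftrightarrow z$.

\begin{lem}\label{wH}
We have $w(H)=\ell$. The centre of $v'$ on $\cX$ is the image of the generic point of $X'$ under $(x,y,z)\mapsto(x,0,0)$.
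\end{lem}

\begin{proof}
Let $u_i$ and $u'_i$ be the coordinates on $\cX$ and $\cX'$. Identify the two line bundles $\cO(1)$ on $Z$ by $u_i=t^{\alpha_i}u'_i$.

As $X'$ is nondegenerate, $v'(u'_i/u'_0)=0$ for all $i$, so $v'(u_i/u_0)=\alpha_i$. This gives the description of the centre. It also shows that $u_0=u'_0$ generates $\cO(1)$ at the centres of $v'$ on both models, so $\delta_{v'}=0$.

Symmetrically, $u_N$ and $u'_N$ generate $\cO(1)$ at the centres of $v$ on $\cX$ and $\cX'$. Since $u_N=t^\ell u'_N$, we get $\delta_v=-\ell$.
\end{proof}

\subsubsection{Comparison of the normal bundles}

Let $\cT\subset V\otimes\cO_{\cX}$ be the bundle of affine tangent spaces of $\cX/R$. It is a subbundle of rank $n+1$. The quotient $\cN$ has rank $c$, and the Euler sequence identifies it with the normal bundle of $\cX$ twisted by $\cO(-1)$. In particular,
\begin{equation}\label{det}
\det\cN|_Z=K_Z+(n+1)H=D+cH.
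\end{equation}
Define $\cT'$ and $\cN'$ on $\cX'$ in the same way.

Let $\nu\in\{v,v'\}$ have valuation ring $A$. Pulling back along $\Spec A\to\cX$ and $\Spec A\to\cX'$ gives direct summands $\cT_A$ and $\cT'_A$ of $V\otimes A$. The matrices $g$ and $g^\dagger$ have entries in $R$, and they exchange these two summands over the fraction field of $A$. Therefore $g(\cT'_A)\subset\cT_A$ and $g^\dagger(\cT_A)\subset\cT'_A$. We obtain maps of free $A$-modules of rank $c$,
$$\gamma_\nu:\cN'_A\to\cN_A,\qquad\gamma^\dagger_\nu:\cN_A\to\cN'_A,\qquad\text{with }\gamma_\nu\gamma_\nu^\dagger=t^\ell.$$

\begin{prop}\label{wD}
We have $w(D)=-v'(\det\gamma^\dagger_{v'})-v(\det\gamma_v)\leq 0$.
\end{prop}

\begin{proof}
Use $\det\cN$ and $\det\cN'$, identified on $Z$ by $g$, to compute the width of (\ref{det}). Then $\delta_\nu=\nu(\det\gamma_\nu)$. By Lemma \ref{wH},
$$w(D)=v'(\det\gamma_{v'})-v(\det\gamma_v)-c\ell.$$
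It remains to note that $v'(\det\gamma_{v'})+v'(\det\gamma^\dagger_{v'})=c\ell$.
\end{proof}

Combining this with Lemma \ref{positive} (iii), we get:

\begin{cor}\label{iso}
If $D$ is pseudo-effective, then $w(D)=0$, and $\gamma^\dagger_{v'}$ and $\gamma_v$ are isomorphisms.
\end{cor}

\begin{proof}[Proof of Theorem \ref{precise} when $c=1$]
If $Z$ has degree $d$, then $D=(d-2)H$. Hence $0=w(D)=(d-2)\ell$, and $d=2$.
\end{proof}

\subsection{Study of the equality case}\label{equality}

In the rest of this section, $D$ is pseudo-effective and $c\geq 2$. We will reach a contradiction. The conclusion of Corollary \ref{iso} is symmetric in the two models, so each statement below has a symmetric counterpart.

Let $P=\PP(V_x)$ and $P'=\PP(V_z)$, viewed as linear subspaces of $\PP^N_k$, and let $a$ and $a'$ be their dimensions. We write $\widehat{X}'\subset k^{N+1}$ for the affine cone over $X'$.

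\subsubsection{Linear subspaces of the special fibres}

\begin{lem}\label{linear}
\begin{enumerate}[(i)]
\item The projection $\widehat{X}'\to V_x\oplus V_y$ is dominant.
\item We have $P\subset X$.
\item There is a subbundle $\cK\subset V_z\otimes\cO_P$ of corank $c$ such that
$$\cT|_P=\big((V_x\oplus V_y)\otimes\cO_P\big)\oplus\cK.$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi'$ be the generic point of $X'$, and let $p$ be the $k(X')$-point of $X$ obtained by reducing $\Spec\cO_{\cX',\xi'}\to\cX$ modulo $t$. Modulo $t$, the matrix $g^\dagger$ is the projection onto $V_z$ with kernel $V_x\oplus V_y$. By Corollary \ref{iso}, this projection induces an isomorphism
$$V/\cT(p)\longrightarrow V/\cT'(\xi').$$

Surjectivity means that $V_z+\cT'(\xi')=V$. So the projection $\widehat{X}'\to V/V_z$ has surjective differential at the generic point, which proves (i). By Lemma \ref{wH}, the point $p$ then lies over the generic point of $P$, which proves (ii).

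Injectivity shows that $V_x\oplus V_y\subset\cT(p)$. Thus the map of vector bundles $(V_x\oplus V_y)\otimes\cO_P\to\cN|_P$ vanishes generically, hence everywhere. So $V_z\otimes\cO_P\to\cN|_P$ is surjective, and we let $\cK$ be its kernel.
\end{proof}

Symmetrically, $P'\subset X'$, and there is a subbundle $\cK'\subset V_x\otimes\cO_{P'}$ of corank $c$ with
\begin{equation}\label{tangent}
\cT'|_{P'}=\cK'\oplus\big((V_y\oplus V_z)\otimes\cO_{P'}\big).
\end{equation}
We write $Q=(V_z\otimes\cO_P)/\cK$ and $Q'=(V_x\otimes\cO_{P'})/\cK'$. Both have rank $c$.

\subsubsection{Equations of the special fibres}

The next lemma shows that the tangent spaces of $X$ along $P$ control an open subset of the other special fibre.

\begin{lem}\label{affine}
The projection
$$\widehat{X}'\cap\{x\neq 0\}\longrightarrow(V_x\setminus\{0\})\times V_y$$
is a Zariski-locally trivial affine bundle. Its fibre over $(x,y)$ is a translate of the subspace $\cK_{[x]}\subset V_z$.
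\end{lem}

\begin{proof}
Fix a closed point $p\in P$. We work in an affine chart containing $p$, obtained by setting one of the coordinates $x$ equal to $1$, and keep the letters $x,y,z$ for the remaining affine coordinates.

Choose $f=(f_1,\dots,f_c)\in R[x,y,z]^c$ vanishing on $\cX$, whose reductions modulo $t$ have independent differentials at $p$. Let $G(x)$ be the matrix $\frac{\partial f}{\partial z}(x,0,0)$, and let $\overline{G}$ be its reduction. By Lemma \ref{linear} (iii), there is a neighbourhood $U$ of $p$ in $P$ on which $\overline{G}$ has rank $c$ and kernel $\cK$.

The polynomials $f(x,t^\alpha y,t^\ell z)$ vanish on $\cX'_K$, hence on $\cX'$ by flatness. Put $\varphi(x,y)=f(x,t^\alpha y,0)$. The exponents $\alpha_i$ of the coordinates $y$ are positive and $2\ell\geq\ell+1$, so
$$f(x,t^\alpha y,t^\ell z)\equiv\varphi(x,y)+t^\ell G(x)z\pmod{t^{\ell+1}}.$$
Therefore $v'(\varphi_j)\geq\ell$ for all $j$. By Lemma \ref{linear} (i), the functions $x$ and $y$ are algebraically independent on $X'$. It follows that $\varphi_j$ is divisible by $t^\ell$ in $R[x,y]$. Let $\psi$ be the reduction of $t^{-\ell}\varphi$. Dividing by $t^\ell$, we see that $X'$ satisfies
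\begin{equation}\label{eq}
\overline{G}(x)z+\psi(x,y)=0.
\end{equation}

Over $U\times V_y$, these equations define an affine bundle whose fibres are translates of the fibres of $\cK$. It is irreducible, of dimension
$$a+\dim V_y+(a'+1-c)=N-c=n.$$
It contains the nonempty open subset $X'\cap\{x\in U\}$ of $X'$ as a closed subvariety, so the two coincide. Passing to affine cones gives the lemma.
\end{proof}

\subsubsection{The incidence variety}

Consider the following subvarieties of $P\times P'$:
$$I=\{([x],[z])\mid z\in\cK_{[x]}\},\qquad I'=\{([x],[z])\mid x\in\cK'_{[z]}\}.$$
The first is the projective bundle of lines in $\cK$, with fibre $\PP^{a'-c}$ over $P$. The second is the projective bundle of lines in $\cK'$, with fibre $\PP^{a-c}$ over $P'$. They may be empty.

\begin{lem}\label{incidence}
We have $I=I'$, and the pullbacks of $Q(-1)$ and $Q'(-1)$ to $I$ are isomorphic.
\end{lem}

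\begin{proof}
Let $([x],[z])\in I$. By Lemma \ref{affine}, there is a $z_0\in V_z$ such that $(x,0,z_0+\lambda z)\in\widehat{X}'$ for all $\lambda\in k$. So $X'$ contains the line joining $[x:0:z_0]$ to $[0:0:z]$, and $(x,0,z_0)$ belongs to the affine tangent space of $X'$ at $[0:0:z]$. By (\ref{tangent}), we get $x\in\cK'_{[z]}$. Hence $I\subset I'$ as sets, and the other inclusion follows by symmetry. Both are smooth, so they are equal as schemes.

Now $I$ is the zero scheme of the section of $Q\boxtimes\cO_{P'}(1)$ induced by $\cO_{P'}(-1)\to V_z\otimes\cO_{P'}$, and it has the expected codimension $c$. Its normal bundle in $P\times P'$ is therefore $(Q\boxtimes\cO_{P'}(1))|_I$. Symmetrically, it is also $(\cO_P(1)\boxtimes Q')|_I$. Twisting by $\cO_P(-1)\boxtimes\cO_{P'}(-1)$ gives the second assertion.
\end{proof}

If $I$ is empty, then $a=a'=c-1$. Otherwise $a\geq c$ and $a'\geq c$. If moreover $a'=c$, then $I\simeq P$ surjects onto $P'$ with fibres of dimension $a-c$. A nonconstant morphism from a projective space is finite, so $a=c$. By symmetry, exactly three cases remain:
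$$a=a'=c-1,\qquad a=a'=c,\qquad a,a'>c.$$

\subsubsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{precise} when $a=a'=c-1$]
Here $\cK=0$. By Lemma \ref{affine}, the set $\widehat{X}'\cap\{x\neq 0\}$ is the graph $z=\chi(x,y)$ of a regular map on $(V_x\setminus\{0\})\times V_y$. This map is homogeneous of degree $1$. Since $\dim V_x=c\geq 2$, it extends to $V_x\oplus V_y$, so it is linear. This contradicts the nondegeneracy of $X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise} when $a=a'=c$]
Now $I$ is the graph of an isomorphism $P\to P'$, which is necessarily linear. Identify $V_z$ with $V_x$ so that $\cK_{[x]}=kx$. The function $z\wedge x$ is constant on the fibres of the affine bundle of Lemma \ref{affine}. Hence
$$\widehat{X}'\cap\{x\neq 0\}=\{x\neq 0,\ z\wedge x=\theta(x,y)\}$$
for a regular map $\theta$ with values in $\bigwedge^2V_x$, homogeneous of degree $2$. As in the previous case, $\theta$ is polynomial.

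We have $\theta\wedge x=0$. Since $\dim V_x=c+1\geq 3$, the Koszul complex of the coordinates $x$ over $k[x,y]$ is exact at $\bigwedge^2V_x$. So $\theta=\chi\wedge x$ for some linear map $\chi:V_x\oplus V_y\to V_x$. Replacing $z$ by $z-\chi$, we see that $X'$ is the cone with vertex $\PP(V_y)$ over the Segre variety $\PP^1\times\PP^c$. As $X'$ is smooth, $V_y=0$. Thus $X'=\PP^1\times\PP^c$ and $n=c+1$.

On this variety, $K_{X'}+(n+1-c)H=\cO(0,1-c)$, so $2D+H$ specializes to $\cO(1,3-2c)$. No positive multiple of this line bundle has a nonzero section, because $c\geq 2$. By semicontinuity, the same holds for $2D+H$ on $Z$. This contradicts the pseudo-effectivity of $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise} when $a,a'>c$]
We compute in the Chow ring $\mathbb{Z}[h,h']/(h^{a+1},h'^{\,a'+1})$ of $P\times P'$. Write $c_j(Q)=n_jh^j$. Then
$$[I]=c_c(Q\boxtimes\cO_{P'}(1))=\sum_{j=0}^c n_j\,h^jh'^{\,c-j}.$$
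Computing $[I]$ from $Q'$ instead shows that the coefficient of $h^c$ is $1$. So $n_c=1$.

We claim that $n_j>0$ for $1\leq j\leq c$. The bundle $Q$ is globally generated. So, for general sections $s_1,\dots,s_c$, the locus where $s_1,\dots,s_{c-j+1}$ are linearly dependent is empty or of pure codimension $j$, and it represents $c_j(Q)$ with positive multiplicities (\cite{Ful}, \S 14.4). This locus contains the zero locus of $s_1$, which is nonempty because $n_c\neq 0$. The claim follows.

For $1\leq i\leq c$, write $c_i(Q(-1))=q_ih^i$ and $c_i(Q'(-1))=q'_ih'^{\,i}$. By Lemma \ref{incidence} and the projection formula,
$$(q_ih^i-q'_ih'^{\,i})\cdot[I]=0.$$
Multiplying by $h'^{\,a'+1-i}$ kills the second term and leaves
$$q_i\,h^i\,h'^{\,a'+1-i}\cdot[I]=0.$$
The monomial $h^{c+1}h'^{\,a'}$ is nonzero because $a>c$, and its coefficient in this expression is $q_in_{c+1-i}$. Hence $q_i=0$ for all $i$.

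The total Chern class of $Q$ is therefore $(1+h)^c$, and that of $\cK$ is $(1+h)^{-c}$. In particular $c_a(\cK)\neq 0$, so $\cK$ has rank at least $a$:
$$a'+1-c\geq a.$$
By symmetry, $a+1-c\geq a'$. Adding the two inequalities gives $c\leq 1$, a contradiction.
\end{proof}

\section{Subvarieties of small codimension}\label{codim}

\subsection{Positivity of the adjoint bundle}

In this subsection, $X\subset\PP^N_k$ is a smooth connected nondegenerate subvariety of dimension $n$, over an algebraically closed field of any characteristic. As before, $\cN$ is its normal bundle twisted by $\cO(-1)$. We use the following three results.

\begin{enumerate}[(i)]
\item \emph{Zak's theorem on tangencies} (\cite{Zak}, Chapter I, \S 1). The locus along which a given hyperplane is tangent to $X$ has dimension at most $c-1$.

\item \emph{Mori's cone theorem} (\cite{Kol}, III.1.2). If $m>0$ and $K_X+mH$ is not nef, there is a rational curve $C\subset X$ with $(K_X+mH)\cdot C<0$ and $-K_X\cdot C\leq n+1$.

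\item \emph{Deformations of lines} (\cite{Kol}, II.1.7). If $C\subset X$ is a line and $p\in C$, the scheme of lines in $X$ through $p$ has dimension at least $-K_X\cdot C-2$ at $[C]$.
\end{enumerate}

The next lemma belongs to the same circle of ideas as the study of lines and second fundamental forms in \cite{IR}. We give a direct proof.

\begin{lem}\label{lines}
Let $C\subset X$ be a line, and set $e=n+1+K_X\cdot C$. If $e<c$, then $n\leq 2e+c-1$.
\end{lem}

\begin{proof}
Fix $p\in C$. By (iii), the line $C$ belongs to an irreducible projective family $B$ of lines in $X$ through $p$, with $\dim B\geq n-1-e$.

For every line $\Lambda$ of $B$, the bundle $\cN|_\Lambda$ is globally generated of rank $c$, and it has degree $e$ by (\ref{det}). So it has at least $c-e$ trivial summands. The sections of $\cN^\vee|_\Lambda$ are the linear forms that vanish on all the tangent spaces of $X$ along $\Lambda$. Hence the hyperplanes tangent to $X$ along $\Lambda$ form a projective space of dimension at least $c-e-1\geq 0$.

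The set of pairs $(\Lambda,\Pi)$, with $\Lambda\in B$ and $\Pi$ a hyperplane tangent along $\Lambda$, thus has dimension at least $(n-1-e)+(c-e-1)$. It maps to the space $\PP^{c-1}$ of hyperplanes tangent at $p$, and some nonempty fibre has dimension at least $n-1-2e$. The corresponding hyperplane is tangent to $X$ along a cone with vertex $p$ of dimension at least $n-2e$. By (i), we get $n-2e\leq c-1$.
\end{proof}

\begin{prop}\label{nef}
If $n\geq 3c-2$, then $K_X+(n+1-c)H$ is nef.
\end{prop}

\begin{proof}
Suppose not. As $n+1-c>0$, by (ii) there is a rational curve $C$ with
$$(n+1-c)\,H\cdot C<-K_X\cdot C\leq n+1.$$
Since $n\geq 2c-1$, we have $2(n+1-c)\geq n+1$, so $C$ is a line. It satisfies $e=n+1+K_X\cdot C\leq c-1$. Lemma \ref{lines} then gives $n\leq 3c-3$, a contradiction.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{small}]
The morphism
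$$PGL_{N+1}\times\cH_{n,c}\to\cH_{n,c}\times\cH_{n,c},\qquad(g,[X])\mapsto([gX],[X]),$$
is the base change of the diagonal of $\cM_{n,c}$ along a smooth surjection. So we have to show that it is proper. It is affine and of finite type, and its target is locally noetherian, so we may use the valuative criterion with discrete valuation rings.

Let $\cX$ and $\cX'$ be two $R$-points of $\cH_{n,c}$, and let $g\in PGL_{N+1}(K)$ carry $\cX'_K$ to $\cX_K$. By Proposition \ref{nef}, the divisor $K+(n+1-c)H$ is nef, hence pseudo-effective, on the geometric generic fibre. This fibre is not a quadric, so Theorem \ref{main} gives $g\in PGL_{N+1}(R)$. Finally $g(\cX')=\cX$, because both are the closure of their common generic fibre.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coarse}]
The diagonal of $\cM_{n,c}$ is proper and affine, hence finite. For each Hilbert polynomial, the corresponding open and closed substack is of finite type over $\mathbb{Z}$, and \cite{KM} applies to it.
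\end{proof}

\begin{rem}\label{four}
For $c=4$, the only value of $n>2c$ not covered by Theorem \ref{small} is $n=9$. In characteristic zero, Proposition \ref{nef} holds in this case too, so $\cM_{9,4}$ is separated over $\mathbb{Q}$.

Indeed, suppose that $K_X+6H$ is not nef. The proof of Proposition \ref{nef} gives a line with $e\leq 3$, and Lemma \ref{lines} forces $e=3$. By the Barth--Larsen theorem, $\Pic(X)=\mathbb{Z}H$, so $K_X=-7H$. By Zak's theorem on linear normality (\cite{Zak}, Chapter II), $h^0(X,H)=14$. So $X$ is a Fano manifold of coindex $3$ and genus $6$. Such manifolds have dimension at most $6$ \cite{Muk}, a contradiction.
\end{rem}

\end{document}
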